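\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

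\title{Energy solutions of singular SPDEs on Hilbert spaces\\ with singular initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"afner, Perkowski and Popat proved weak well-posedness for a class of singular SPDEs with bilinear nonlinearity on a Gelfand triple $V\subset H\subset V^*$, provided that the initial law has an $L^2$ density with respect to white noise. We extend their theorem to singular initial laws. We let the constant in the energy estimate grow with the degree of the test function, prove uniqueness in this larger class, and determine exactly for which initial laws a solution exists. Under a homogeneous bound on the nonlinearity, which is automatic if $V\subset H$ is compact, the initial white noise may be perturbed by any $H$-valued random variable, with any dependence between the two. The equation can then be started from every point of a set of full measure that is invariant under translations by $H$. The results cover scaling critical equations at every coupling constant, and they require no eigenbasis, no nuclear space and no mollifiers.

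\vspace{10pt}
\noindent\textbf{MSC2020 subject classification:} 60H17, 60H07, 60H50\\
\noindent\textbf{Keywords:} Energy solutions, singular initial conditions, Cameron--Martin space, stochastic Burgers equation
\end{abstract}

\section{Introduction}

The pathwise theories of singular SPDEs \cite{Hai14,GIP15} expand the solution around the linear equation. This confines them to subcritical problems. In that range, however, they treat deterministic initial conditions, and they yield regularity in the initial condition such as the strong Feller property \cite{HM18}.

Energy solutions have the opposite strengths. They were introduced by Gon\c calves and Jara \cite{GJ14} and refined by Gubinelli and Jara \cite{GJ13}, and the first uniqueness proofs are due to Gubinelli and Perkowski \cite{GP18a,GP20}. Gr\"afner \cite{Gra25} extended the theory to scaling critical equations. Gr\"afner, Perkowski and Popat \cite{GPP24} formulated it for
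\begin{equation}\label{eq:spde}
\partial_t u=-Au+{:}B(u,u){:}+\sqrt{2A}\,\xi
\end{equation}
on a Gelfand triple $V\subset H\subset V^*$, where $\xi$ is a space-time white noise over $H$. They prove uniqueness if $B$ can be mollified at a quantitative rate. They prove existence if in addition $A$ has an eigenbasis and the test functions form a nuclear space. Both statements require an initial law with an $L^2$ density with respect to the law $\mu$ of the white noise on $H$.

Restrictions of the last kind run through the subject. Initial laws of bounded relative entropy are treated in \cite{GJS15,GP18b}, and $L^1$ densities in \cite{GP24}. More singular initial conditions were singled out as an open problem for the martingale approach in \cite{GP18a}. As far as we know, all previous results in the generality of \eqref{eq:spde} assume absolute continuity with respect to $\mu$.

Here we remove this assumption, together with the three auxiliary hypotheses of \cite{GPP24}. The main point is that two estimates match. First, the nonlinearity couples the $n$-th Wiener chaos to its neighbours with strength $\sqrt n$ relative to the dissipation, if $A$ has a spectral gap. The Kolmogorov equation therefore propagates the weights $e^{\pm R\sqrt n}$ for small $R$. Second, a shift of the white noise of length $R$ in $H$ enlarges a polynomial of degree $n$ by at most the factor $e^{R\sqrt n}$, even if the shift is chosen after seeing the noise. Thus the equation is stable under small shifts of this kind, and the Cameron--Martin theorem reduces large shifts to small ones. The usual time reversal argument for the energy estimate is not available for singular initial laws, and we replace it by Kac's moment formula.

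Commutator estimates with weights in the number operator go back to the graded sector condition \cite{SVY00,KLO12}, and polynomial weights are used for energy solutions in \cite{GP20,Gra25,GPP24}. Exponential weights as a route to analyticity are familiar from Foias and Temam \cite{FT89}, and analytic functions on Wiener space were studied by Malliavin and Taniguchi \cite{MT97}.

\subsection*{Statement of the main results}

Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces, with $\|f\|_{\dot V}^2:=\|f\|_V^2-\|f\|_H^2\ge0$.

\begin{assumption}\label{ass:A}
The operator $A:V\to V^*$ is bounded and symmetric, and $\langle Af,f\rangle\simeq\|f\|_{\dot V}^2$.
\end{assumption}

Passing to an equivalent norm, we take $\langle Af,f\rangle=\|f\|_{\dot V}^2$. We also regard $A$ as a self-adjoint operator on $H$ with form domain $V$. The space $V\otimes_sH$ consists of the symmetric $\varphi\in H\otimes H$ for which $\|\varphi\|_{\dot V\otimes H}:=\|(A^{1/2}\otimes1)\varphi\|_{H\otimes H}$ is finite.

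\begin{assumption}\label{ass:B}
The linear map $B:V\otimes_sH\to V^*$ satisfies $\langle B(f\otimes f),f\rangle=0$ for $f\in V$, and there are $b>0$, $b'\ge0$ with
\begin{equation}\label{eq:B}
|\langle B\varphi,f\rangle|\le\big(b\|\varphi\|_{\dot V\otimes H}+b'\|\varphi\|_{H\otimes H}\big)\|f\|_{\dot V}.
\end{equation}
We speak of the \emph{homogeneous case} if $b'=0$.
\end{assumption}

These are the assumptions of \cite{GPP24} with everything that concerns smooth functions and mollifiers deleted. They are in force throughout, and $b$ is never assumed small. We can take $b'=0$ whenever $0$ is not an accumulation point of the spectrum of $A$, see Lemma~\ref{lem:gap}. This includes compact embeddings $V\subset H$. It also includes the setting of the existence proof in \cite{GPP24}, where the eigenvalues form an increasing sequence.

Fix an orthonormal basis $(e_k)$ of $H$ whose span is a dense subspace of $V$. Our state space is $\X=\R^\N$, with $H$ identified with $\ell^2\subset\X$ and $\mu$ the product of standard Gaussians. Let $\cC$ be the set of polynomials in finitely many coordinates, and let $\cC_n$ be those of degree at most $n$. With the Malliavin derivative $D$ we set
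\[
\|F\|_1^2=\int\big(F^2+\|DF\|_{\dot V}^2\big)\dd\mu .
\]

\begin{definition}[Admissible measures]
In the homogeneous case, a positive sequence $(c_n)$ is \emph{moderate} if $c_n\le e^{o(\sqrt n)}$. Otherwise it is moderate if it grows at most polynomially. A finite measure $\nu$ on $\X$ with $\cC\subset L^1(\nu)$ is \emph{admissible} if for some moderate sequence
\begin{equation}\label{eq:adm}
\Big|\int F\dd\nu\Big|\le c_n\|F\|_1,\qquad F\in\cC_n,\ n\ge0.
\end{equation}
\end{definition}

The definition of energy solutions in \cite{GPP24} forces an $L^2$ density at time $0$, so it has to be relaxed. Our Definition~\ref{def:energy} has no density bound and allows moderate constants in the energy estimate. It contains the solutions of \cite{GPP24}, see Remark~\ref{rem:compare}.

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Let $\nu$ be a probability measure on $\X$.
\begin{enumerate}[i.]
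\item An energy solution of \eqref{eq:spde} with $u_0\sim\nu$ exists if and only if $\nu$ is admissible.
\item Its law $\P_\nu$ is unique and Markov, and it is the limit of the Galerkin approximations.
\item The measure $\mu$ is invariant, and it is ergodic if $\ker A=\{0\}$. If $\nu=g\mu$ with $g\in L^2(\mu)$, then $\P_\nu=g(u_0)\P_\mu$, and the density bound and the energy estimate of \cite{GPP24} hold.
\end{enumerate}
\end{theorem}

In the next statement, a \emph{local} energy solution is one that becomes an energy solution after conditioning on events in $\cF_0$ that exhaust the probability space.

\begin{theorem}[Perturbations of finite energy]\label{thm:shift}
Consider the homogeneous case.
\begin{enumerate}[i.]
\item Let $\eta\sim\mu$ and let $h$ be any $H$-valued random variable on the same probability space. Then there is a local energy solution with $u_0\sim\eta+h$, and it is unique in law. If $h$ takes its values in a compact set, it is an energy solution.
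\item There are a set $\X_0\subset\X$ with $\mu(\X_0)=1$ and $\X_0+H=\X_0$, and laws $(\P_x)_{x\in\X_0}$ on $C(\R_+,\X)$, with the following properties. For every $x\in\X_0$, the law $\P_x$ solves \eqref{eq:spde} from $x$ in the sense of Definition~\ref{def:point}, and $h\mapsto\P_{x+h}$ is weakly continuous on $H$. For every pair $(\eta,h)$, the law in i.\ is $\E[\P_{\eta+h}]$. These properties determine the family outside an $H$-invariant null set.
\end{enumerate}
\end{theorem}

For instance, one may round each coordinate $\eta_k$ to the nearest multiple of $1/k$. The resulting initial law is admissible, although all its finite-dimensional marginals are atomic.

\begin{theorem}[Regularization]\label{thm:smooth}
Assume that $A\ge\kappa>0$.
\begin{enumerate}[i.]
\item For admissible $\nu$ and $t>0$, the law of $u_t$ under $\P_\nu$ has a density $p_t\in L^2(\mu)$, and $\|p_{t+s}-1\|_{L^2(\mu)}\le e^{-\kappa s}\|p_t-1\|_{L^2(\mu)}$.
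\item If $e^{-tA}$ is trace class for all $t>0$, then $\X_0$ can be chosen such that the following holds for all $x\in\X_0$ and $t>0$. Under $\P_x$, the process $(u_{t+s})_{s\ge0}$ is the energy solution with an initial density $p_t(x,\cdot)\in L^2(\mu)$, and $h\mapsto p_t(x+h,\cdot)$ is real analytic from $H$ to $L^2(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Limits of the results]
Theorem~\ref{thm:shift} is optimal in two respects. The space $H$ cannot be replaced by any space of negative order in the scale of $A$ (Example~\ref{ex:rough}). And one cannot start from every point: there is an equation satisfying all assumptions above that has no solution from any point of $H$ (Example~\ref{ex:zero}). On the other hand, we prove uniqueness of the family $(\P_x)$, and not among all solutions from one given point. Outside the homogeneous case we obtain Theorem~\ref{thm:shift}.i only for $h$ with values in a finite-dimensional subspace.
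\end{remark}

\subsection*{Structure of the paper}

Section~\ref{sec:setup} contains the weighted bounds for the generator, the basic facts on admissible measures and the definition of solutions. In Section~\ref{sec:semigroup} we derive estimates for the Galerkin semigroups that do not depend on the dimension. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:existence} and~\ref{sec:uniqueness}, Theorem~\ref{thm:shift} in Section~\ref{sec:points}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}. Examples and counterexamples are collected in Section~\ref{sec:examples}.

\section{Functional analytic setup}\label{sec:setup}

\subsection{The generator and its restrictions}

We use standard Gaussian analysis \cite{Nua06}. For functions on $\X$, the symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mu)$. We write $F_n$ for the component of $F$ in the $n$-th chaos, $\cN$ for the number operator, and $x(f)=\sum_kx_k\langle f,e_k\rangle_H$. Let $\cA$ be the second quantization of $A$. It acts on the kernel of $F_n$ by $A_1+\dots+A_n$, and $\|\cA^{1/2}F\|^2=\int\|DF\|_{\dot V}^2\dd\mu$. For $|s|\le1$ let $\cH^s$ be the completion of $\cC$ under $\|F\|_s=\|(1+\cA)^{s/2}F\|$. An element of $\cH^s$ has degree at most $n$ if $F_m=0$ for $m>n$.

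The generator of \eqref{eq:spde} was computed in \cite[Section~2]{GPP24}. For $F,G\in\cC$ it is given by
\begin{equation}\label{eq:L}
\langle\cL F,G\rangle=-\langle\cA F,G\rangle+\beta(F,G)-\beta(G,F),\qquad \beta(F,G):=\int\langle B(D^2G),DF\rangle\dd\mu ,
\end{equation}
and we take this as the definition. The adjoint $\hat\cL$ is obtained by changing the sign of $B$. By orthogonality, $\beta(F_n,G_m)=0$ unless $m=n+1$. Moreover,
\[
\int\|D^2G_{n+1}\|_{\dot V\otimes H}^2\dd\mu=n\|\cA^{1/2}G_{n+1}\|^2,\qquad \int\|D^2G_{n+1}\|_{H\otimes H}^2\dd\mu=n(n+1)\|G_{n+1}\|^2 ,
\]
so that \eqref{eq:B} gives
\begin{equation}\label{eq:beta}
|\beta(F_n,G_{n+1})|\le\|\cA^{1/2}F_n\|\Big(b\sqrt n\,\|\cA^{1/2}G_{n+1}\|+b'(n+1)\|G_{n+1}\|\Big).
\end{equation}
In particular, for $F\in\cC_n$ the distribution $\cL F\in\cH^{-1}$ has degree at most $n+1$.

Let $\cC^N$ be the polynomials in $x_1,\dots,x_N$. For $F\in\cH^{-1}$ of finite degree, let $F^N\in\cC^N$ be determined by $\langle F^N,G\rangle=\langle F,G\rangle$ for all $G\in\cC^N$. For $F\in L^2(\mu)$ we use the same symbol for the conditional expectation given $x_1,\dots,x_N$. Set $a_{kl}=\langle Ae_k,e_l\rangle$ and $b_{kl}^m=\langle B(e_k,e_l),e_m\rangle$, where $B(f,g):=\frac12B(f\otimes g+g\otimes f)$. Polarizing $\langle B(f,f),f\rangle=0$ gives
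\begin{equation}\label{eq:cyclic}
\langle B(f,g),h\rangle+\langle B(g,h),f\rangle+\langle B(h,f),g\rangle=0 .
\end{equation}

\begin{lemma}\label{lem:galerkin}
For $F\in\cC^N$ we have $(\cL F)^N=\cL^NF$, where
\[
\cL^N=\sum_{k,l\le N}a_{kl}(\partial_{kl}-x_l\partial_k)+\sum_{k,l,m\le N}b_{kl}^m(x_kx_l-\delta_{kl})\partial_m .
\]
\end{lemma}

\begin{proof}
Test against $G\in\cC^N$ and integrate by parts. The first sum gives $-\langle\cA F,G\rangle$. The second gives
\[
\sum b_{kl}^m\int\partial_{kl}(G\,\partial_mF)\dd\mu=\sum b_{kl}^m\int\big(\partial_{kl}G\,\partial_mF+2\,\partial_kG\,\partial_{lm}F+G\,\partial_{klm}F\big)\dd\mu .
\]
The first term is $\beta(F,G)$. By \eqref{eq:cyclic}, the second is $-\beta(G,F)$ and the third vanishes.
\end{proof}

\subsection{Weighted spaces and operator bounds}

\begin{definition}
A positive sequence $w=(w_n)_{n\ge0}$ is a \emph{regular weight} if $d_n:=|\log(w_{n+1}/w_n)|$ satisfies
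\[
\limsup_{n\to\infty}b\sqrt n\,d_n<\tfrac12,\qquad \sup_nb'nd_n<\infty .
\]
Let $\cH^s_w$ be the completion of $\cC$ under $\|F\|_{s,w}^2=\sum_nw_n^2\|F_n\|_s^2$. Its dual is $\cH^{-s}_{1/w}$.
\end{definition}

If $w$ is regular, then so are $1/w$ and $w^+:=((1+n)w_n)_n$. In the homogeneous case, $e^{R\sqrt n}$ is regular for $|R|<1/b$. Every moderate sequence is dominated by a weight that is both moderate and regular. This is clear for polynomial growth. If $\log c_n\le\varepsilon_n\sqrt n$ for $n\ge1$, with $\varepsilon_n\downarrow0$, take $\log w_n=C+\sum_{j=1}^n\varepsilon_jj^{-1/2}$.

\begin{lemma}[Bounds for $\cL$]\label{lem:coercive}
Let $w$ be regular. Then $\|\cL F\|_{-1,w}\lesssim\|F\|_{1,w^+}$. After changing finitely many $w_n$, there are $c,C>0$ such that
\begin{equation}\label{eq:coercive}
\langle\cL F,w(\cN)^2F\rangle\le-c\|F\|_{1,w}^2+C\|F\|_{0,w}^2,\qquad F\in\cH^1_{w^+}.
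\end{equation}
The same is true for $\hat\cL$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:beta} and $w_{n+1}\simeq w_n$. By continuity it then suffices to prove \eqref{eq:coercive} for $F\in\cC$. Choose $n_0$ and $\theta<1$ such that $2b\sqrt n\sinh d_n\le\theta$ for $n\ge n_0$, and set $w_n=w_{n_0}$ for $n<n_0$. Write $\alpha_n=w_n\|\cA^{1/2}F_n\|$ and $y_n=w_n\|F_n\|$. Since $|w_{n+1}^2-w_n^2|=2w_nw_{n+1}\sinh d_n$, we obtain from \eqref{eq:beta}
\begin{align*}
\langle\cL F,w(\cN)^2F\rangle&=-\sum_n\alpha_n^2+\sum_n(w_{n+1}^2-w_n^2)\beta(F_n,F_{n+1})\\
&\le-\sum_n\alpha_n^2+\theta\sum_n\alpha_n\alpha_{n+1}+C\sum_n\alpha_ny_{n+1}.
\end{align*}
Young's inequality concludes the proof.
\end{proof}

Changing finitely many $w_n$ leads to equivalent norms, and we will do so without comment. The next lemma shows that a distribution of finite degree is a perturbation of first order.

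\begin{lemma}[Multiplication]\label{lem:product}
Let $w$ be regular.
\begin{enumerate}[i.]
\item If $F\in\cH^{-1}$ has degree at most $m$ and $\tilde w_n=(1+n)^{m/2}w_n$, then for $G,G'\in\cC$
\[
|\langle F,GG'\rangle|\le C_{m,w}\|F\|_{-1}\big(\|G\|_{1,\tilde w}\|G'\|_{0,1/w}+\|G\|_{0,\tilde w}\|G'\|_{1,1/w}\big).
\]
\item For $f\in\operatorname{span}(e_k)$, multiplication by $e^{ix(f)}$ is bounded on the complexification of $\cH^0_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. We may assume $F=F_m$, so that we have to bound $\|(GG')_m\|_1$. The kernel of $(GG')_m$ is $\frac1{m!}\int D^m(GG')\dd\mu$. By the Leibniz rule and orthogonality, it is a linear combination of the symmetrizations of
\[
\sum_{n\ge0}\int D^jG_{n+j}\otimes D^{m-j}G'_{n+m-j}\dd\mu,\qquad 0\le j\le m .
\]
For $s\in\{0,1\}$ we have $\int\|(1+A_1+\dots+A_j)^{s/2}D^jG_n\|_{H^{\otimes j}}^2\dd\mu\le n^j\|G_n\|_s^2$. Hence, after applying $(1+A_1+\dots+A_m)^{1/2}$, the $n$-th term has norm at most
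\[
(n+m)^{m/2}\big(\|G_{n+j}\|_1\|G'_{n+m-j}\|+\|G_{n+j}\|\,\|G'_{n+m-j}\|_1\big).
\]
Now use $w_{n+j}\simeq w_{n+m-j}$ and the Cauchy--Schwarz inequality in $n$.

ii. Let $v(s)=e^{isx(f)}G$ with $G\in\cC$. Its chaos components decay faster than exponentially. Multiplication by $x(f)$ is symmetric and only connects neighbouring chaoses, the $n$-th and the $(n+1)$-th with norm $\sqrt{n+1}\|f\|_H$. Thus
\[
\Big|\frac{\mathrm d}{\mathrm ds}\|v\|_{0,w}^2\Big|\lesssim\sum_n\sqrt{n+1}\,\sinh(d_n)\,w_nw_{n+1}\|v_n\|\|v_{n+1}\|\lesssim\|v\|_{0,w}^2,
\]
and Gronwall's lemma applies.
\end{proof}

\subsection{Admissible measures}

Positivity allows us to move the absolute value in \eqref{eq:adm} inside the integral.

\begin{lemma}\label{lem:abs}
Let $m$ be a finite measure on $\R^N$ that satisfies \eqref{eq:adm} on $\cC^N$ with a moderate sequence $(c_n)$.
\begin{enumerate}[i.]
\item The measure $m$ has all exponential moments. If $|\int F\dd m|\le K\|F\|$ for all $F\in\cC^N$, then $m$ has a density with $L^2(\mu)$ norm at most $K$.
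\item There is a moderate regular weight $w$, depending on $(c_n)$ but not on $N$ or $m$, such that $\sum_n\int|\Psi_n|\dd m\le\|\Psi\|_{1,w}$ for all $\Psi\in\cH^1_w$ that depend only on $x_1,\dots,x_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
i. Since $\|x(f)^{2k}\|_1\le(C_fk)^k$, the power series of $\int\cosh x(f)\dd m$ converges. Under the additional bound, some $g\in L^2(\mu)$ with $\|g\|\le K$ has the same moments as $m$. Both $m$ and $g\mu$ have entire characteristic functions, so they coincide.

ii. Let $U_\tau=e^{-\tau\cN}$ be the Mehler semigroup, which is Markov, and let $m_\tau=mU_\tau$. For $G\in\cC^N$,
\[
\Big|\int G\dd m_\tau\Big|\le\sum_je^{-\tau j}c_j\|G_j\|_1\le K_\tau\|G\|_1,\qquad K_\tau^2:=\sum_je^{-2\tau j}c_j^2 .
\]
As $\|G_j\|_1\le C_N\sqrt{1+j}\,\|G_j\|$, part i.\ shows that $m_\tau$ has an $L^2$ density. So the bound $K_\tau\|G\|_1$ extends to the Gaussian Sobolev space $W^{1,2}$ on $\R^N$. For $F\in\cC^N$ of degree at most $n$ we apply it to $G=|e^{\tau\cN}F|$. Since $|F|\le U_\tau G$, we get
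\[
\int|F|\dd m\le c_n'\|F\|_1,\qquad c_n':=\inf_{\tau>0}K_\tau e^{\tau n}.
\]
The sequence $(c_n')$ is moderate. For polynomial $(c_j)$ take $\tau=1/n$. If $c_j\le C_\varepsilon e^{\varepsilon\sqrt j}$, then $K_\tau\lesssim\tau^{-1/2}e^{\varepsilon^2/(2\tau)}$ for $\tau\le1$, and we take $\tau=\varepsilon/\sqrt n$. Finally choose $w_n\ge2(1+n)c_n'$.
\end{proof}

For $x\in\X$, let $\nu_{x,N}$ be the law of $(x_1,\dots,x_N,\eta_{N+1},\eta_{N+2},\dots)$, where $\eta\sim\mu$. By Cram\'er's inequality, the normalized Hermite polynomials on $\R^N$ are bounded by $C_Ne^{|x|^2/4}$. Therefore $|\int F\dd\nu_{x,N}|=|F^N(x)|\le C_{x,N}(1+n)^{N/2}\|F\|$ on $\cC_n$, and $\nu_{x,N}$ is admissible. The next lemma provides our main examples.

\begin{lemma}[Random shifts]\label{lem:shift}
Let $K\subset H$ be compact. Then
\[
\int\sup_{h\in K}|F(x+h)|\,\mu(\mathrm dx)\le c_n\|F\|,\qquad F\in\cC_n,
\]
with $c_n\le e^{o(\sqrt n)}$. If $K$ lies in a finite-dimensional subspace, then $c_n$ grows at most polynomially.
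\end{lemma}

\begin{proof}
By Taylor's formula and $\|D^jF\|_{L^2(\mu;H^{\otimes j})}\le n^{j/2}\|F\|$,
\[
\Big\|\sup_{\|h\|_H\le\varepsilon}|F(\cdot+h)|\Big\|\le\sum_j\frac{\varepsilon^j}{j!}n^{j/2}\|F\|=e^{\varepsilon\sqrt n}\|F\| .
\]
Cover $K$ by $M_\varepsilon$ balls of radius $\varepsilon$ with centres $h_i\in K$. The Cameron--Martin density of the shift by $h_i$ has $L^2$ norm $e^{\|h_i\|_H^2/2}$. So we may take $c_n=C_K\inf_\varepsilon M_\varepsilon e^{\varepsilon\sqrt n}$. In the finite-dimensional case choose $\varepsilon=n^{-1/2}$.
\end{proof}

\subsection{Energy solutions}

As in \cite{GP20}, we formulate the equation as a martingale problem for cylinder functions.

\begin{definition}[Energy solution]\label{def:energy}
A continuous adapted $\X$-valued process $u$ on a filtered probability space is an \emph{energy solution} of \eqref{eq:spde} if the following holds for all $T>0$.
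\begin{enumerate}[i.]
\item Energy estimate: for every $n$ there is $C_n<\infty$ with
\[
\E\sup_{t\le T}\Big|\int_0^tF(u_s)\dd s\Big|\le C_n\|F\|_{-1},\qquad F\in\cC_n .
\]
We write $I(F)$ for the continuous extension of $\int_0^\cdot F(u_s)\dd s$ to $F\in\cH^{-1}$ of finite degree.
\item Moderate growth: there is a moderate sequence $(c_n)$ with
\[
\E\Big|\E\Big[\int_s^tF(u_r)\dd r\,\Big|\,\cF_s\Big]\Big|\le c_n\|F\|_{-1},\qquad F\in\cC_n,\quad 0\le s\le t\le T .
\]
\item Martingale problem: $F(u_t)-I(\cL F)_t$ is a martingale for all $F\in\cC$.
\end{enumerate}
We call $u$ a \emph{local energy solution} if there are $E_j\in\cF_0$ with $E_j\uparrow\Omega$ such that $u$ is an energy solution under each $\P(\cdot\,|E_j)$.
\end{definition}

For a deterministic initial condition we define the drift along a fixed approximation. For each monomial $F$ choose, in any way, $G^F_j\in\cC_{\deg F+1}$ with $G_0^F=0$ and $\|G_j^F-\cL F\|_{-1}\le4^{-j}$ for $j\ge1$. The set $\X_0$ will depend on this choice.

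\begin{definition}\label{def:point}
A law $\P$ on $C(\R_+,\X)$ \emph{solves \eqref{eq:spde} from $x$} if $u_0=x$ almost surely and, for each monomial $F$, the integrals $\int_0^\cdot G_j^F(u_s)\dd s$ converge in $L^2(\P;C[0,T])$ for all $T$ and $F(u_t)-\lim_j\int_0^tG^F_j(u_s)\dd s$ is a martingale.
\end{definition}

\section{Energy solutions and semigroups}

\subsection{Construction of the Galerkin semigroups}\label{sec:semigroup}

Let $\cS^N$ be the space of functions of $x_1,\dots,x_N$ that belong to $\cH^0_w$ for every regular $w$. It is stable under differentiation and under multiplication by polynomials and by $e^{ix(f)}$ in these variables. By Cram\'er's inequality, the Hermite series of $\Psi\in\cS^N$ converges locally uniformly with all derivatives, and $|\Psi(x)|\le C_Ne^{|x|^2/4}\|(1+\cN)^N\Psi\|$. Let $u^N$ be the diffusion on $\R^N\subset\X$ with generator $\cL^N$, and let $P_t^N\Psi(x)=\E_x[\Psi(u_t^N)]$.

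\begin{lemma}\label{lem:finite}
The diffusion $u^N$ does not explode. For $\Psi\in\cS^N$, the function $v(t)=P_t^N\Psi$ is continuously differentiable in every $\cH_w^0$ with regular $w$, and $\partial_tv=\cL^Nv$.
\end{lemma}

\begin{proof}
Solve the linear ODE with generator $\mathbf 1_{\cN\le M}\cL^N\mathbf 1_{\cN\le M}$ and initial value $\mathbf 1_{\cN\le M}\Psi$. By Lemmas~\ref{lem:galerkin} and~\ref{lem:coercive}, the solution is bounded in every $\cH^0_w$, uniformly in $M$ and $t\le T$. So are its time derivatives, because $\cL^N$ only loses a power of $1+\cN$. A diagonal argument for the Hermite coefficients gives a solution $v$ of $\partial_tv=\cL^Nv$, $v(0)=\Psi$, with the stated regularity.

Since $\sum b_{kl}^mx_kx_lx_m=0$, we have $\cL^Ne^{a|x|^2}\le C_N(1+|x|)e^{a|x|^2}$ for $0\le a\le1/2$. With $a(t)=\frac12-\frac t{6T}$ and $C$ large, $\exp(a(t)|u_t^N|^2-Ct)$ is therefore a supermartingale on $[0,T]$. This excludes explosion. It also bounds $e^{|u^N_\sigma|^2/4}$ in $L^{4/3}$, uniformly over stopping times $\sigma\le T$. Hence the local martingale $v(t-s,u_s^N)$ is a martingale, and $v(t)=P_t^N\Psi$.
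\end{proof}

For a continuous real path $X$ with $X_0=0$ and an even integer $k\ge4$ define
\[
\Theta_{T,k}(X)=\int_0^T\!\!\int_0^T\frac{|X_{s+\tau}-X_s|^k}{\tau^{1+k/3}}\dd s\dd\tau .
\]
The embedding $W^{1/3,k}\subset C^{1/3-1/k}$ gives
\begin{equation}\label{eq:holder}
\|X\|_{C^{1/12}[0,T]}^k\lesssim\Theta_{T,k}(X).
\end{equation}
We also write $[v]_{t,w}=\sup_{s\le t}\|v(s)\|_{0,w}+(\int_0^t\|v(s)\|_{1,w}^2\dd s)^{1/2}$.

\begin{proposition}[Uniform bounds]\label{prop:uniform}
Let $w$ be regular, $\Psi\in\cS^N$, and let $F\in\cH^{-1}$ have degree at most $m$. The following bounds hold uniformly in $N$ and $t\le T$. Only the last constant depends on $m$.
\begin{enumerate}[1.]
\item $[P^N_\cdot\Psi]_{T,w}\lesssim\|\Psi\|_{0,w}$.
\item $\|\int_0^tP_s^NF^N\dd s\|_{1,w}\lesssim\|F\|_{-1,w^+}$ and $\|P_t^N\Psi\|_{1,w}\lesssim\|\Psi\|_{1,w^{++}}$.
\item The function $\Xi(x)=\E_x[\Theta_{T,k}(\int_0^\cdot F^N(u^N_s)\dd s)]$ is in $\cS^N$, and $\|\Xi\|_{1,w}\lesssim\|F\|_{-1}^k$.
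\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\partial_tv=\cL^Nv+g$ in $\cS^N$, where
\[
|\langle g(s),G\rangle|\le\gamma_1(s)\|G\|_{1,1/w}+\gamma_0(s)\|G\|_{0,1/w},\qquad G\in\cC^N .
\]
Testing with $w(\cN)^2v$ and using \eqref{eq:coercive} and Gronwall's lemma, we get
\begin{equation}\label{eq:energy}
[v]_{t,w}\lesssim\|v(0)\|_{0,w}+\|\gamma_1\|_{L^2(0,t)}+\|\gamma_0\|_{L^1(0,t)} .
\end{equation}

1. This is the case $g=0$.

2. The function $v(t)=\int_0^tP_s^NF^N\dd s$ solves the equation with $g=F^N$, so $[v]_{t,w^+}\lesssim t^{1/2}\|F\|_{-1,w^+}$. The function $z(t)=t\,\partial_tv(t)$ solves it with $z(0)=0$ and $g=\cL^Nv+F^N$. By Lemma~\ref{lem:coercive} we can take $\gamma_1\lesssim\|v\|_{1,w^+}+\|F\|_{-1,w}$, so $[z]_{t,w}\lesssim t^{1/2}\|F\|_{-1,w^+}$ as well. The first claim now follows from $tv(t)=\int_0^t(v+z)\dd s$. The second follows from $P_t^N\Psi=\Psi+\int_0^tP_s^N(\cL\Psi)^N\dd s$ for $\Psi\in\cC^N$, and by approximation in general.

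3. Let $\Psi^{(k)}(\tau,x)=\E_x[(\int_0^\tau F^N(u^N_s)\dd s)^k]$. We write $(\int_0^\tau f)^k=k\int_0^\tau f(r)(\int_r^\tau f)^{k-1}\dd r$ and use the Markov property. This gives Kac's recursion
\[
\Psi^{(0)}=1,\qquad\Psi^{(k)}(\tau)=k\int_0^\tau P^N_r\big(F^N\Psi^{(k-1)}(\tau-r)\big)\dd r .
\]
So $\Psi^{(k)}$ takes values in $\cS^N$ and solves the equation with zero initial value and $g=kF^N\Psi^{(k-1)}$. For $G,G'\in\cC^N$ we have $\langle F^NG,G'\rangle=\langle F,GG'\rangle$. Lemma~\ref{lem:product} therefore allows
\[
\gamma_1\lesssim\|F\|_{-1}\|\Psi^{(k-1)}\|_{0,\tilde w},\qquad\gamma_0\lesssim\|F\|_{-1}\|\Psi^{(k-1)}\|_{1,\tilde w},
\]
and \eqref{eq:energy} yields $[\Psi^{(k)}]_{\tau,w}\lesssim\tau^{1/2}\|F\|_{-1}[\Psi^{(k-1)}]_{\tau,\tilde w}$. Since $\tilde w$ is again regular, induction gives $\|\Psi^{(k)}(\tau)\|_{0,w}\lesssim\tau^{k/2}\|F\|_{-1}^k$. Finally,
\[
\Xi=\int_0^T\tau^{-1-k/3}\int_0^TP_s^N\Psi^{(k)}(\tau)\dd s\dd\tau .
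\]
By 1., the inner integral has $\cH^1_w$ norm at most $C\tau^{k/2}\|F\|_{-1}^k$, and the outer integral converges.
\end{proof}

\subsection{Construction of energy solutions}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}.i]
If $u$ is an energy solution, then by the martingale problem
\[
\E F(u_0)=\E\int_0^1F(u_t)\dd t-\int_0^1\E I(\cL F)_t\dd t .
\]
For $F\in\cC_n$ we have $\|\cL F\|_{-1}\lesssim(1+n)\|F\|_1$. So condition ii.\ implies that the law of $u_0$ is admissible.

Conversely, let $\nu$ be admissible and start $u^N$ from its marginal on $\R^N$. By Lemma~\ref{lem:abs} there is a moderate regular $w$ such that
\begin{equation}\label{eq:nu}
\int|\Psi|\dd\nu\le\|\Psi\|_{1,w},\qquad\Psi\in\cS^N,\ N\in\N .
\end{equation}
Together with \eqref{eq:holder} and Proposition~\ref{prop:uniform}, this gives for $F\in\cH^{-1}$ of degree at most $m$ and all even $k\ge4$
\begin{equation}\label{eq:moments}
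\sup_N\E\Big\|\int_0^\cdot F^N(u_s^N)\dd s\Big\|_{C^{1/12}[0,T]}^k\le C_{m,k,T}\|F\|_{-1}^k .
\end{equation}
For $N\ge l$, the $l$-th coordinate of $u^N$ is the sum of its initial value, the integral of $(\cL x_l)^N$, and a Brownian motion with variance $2a_{ll}t$. Hence $(u^N)$ is tight in $C(\R_+,\X)$, and the supremum of each coordinate on $[0,T]$ has bounded moments of all orders. Let $u$ be a limit point, with its natural filtration.

For $F\in\cC$ we have $F^N=F$ for large $N$, so the energy estimate follows from \eqref{eq:moments}. We next approximate $\cL F$ in $\cH^{-1}$ by polynomials of bounded degree and use \eqref{eq:moments} for the error. This shows that $(u^N,\int_0^\cdot\cL^NF(u^N_s)\dd s)$ converges in law to $(u,I(\cL F))$ along the subsequence. By uniform integrability, the martingale property passes to the limit. We also see that the martingale parts of the coordinates of $u$ are Brownian motions with covariance $2a_{kl}t$.

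It remains to check moderate growth. Let $\nu_s^N$ be the law of $u_s^N$. For $G\in\cC^N$ and $s\le T$, \eqref{eq:nu} and Proposition~\ref{prop:uniform} give
\[
\Big|\int G\dd\nu_s^N\Big|\le\|P_s^NG\|_{1,w}\lesssim\|G\|_{1,w^{++}} .
\]
So Lemma~\ref{lem:abs} applies to all $\nu_s^N$, with one moderate regular weight $\bar w$. For $F\in\cC^N$ the Markov property gives
\[
\E\Big|\E\Big[\int_s^tF(u_r^N)\dd r\,\Big|\,\cF_s\Big]\Big|\le\Big\|\int_0^{t-s}P_r^NF\dd r\Big\|_{1,\bar w}\lesssim\|F\|_{-1,\bar w^+}.
\]
We test against continuous functionals of the path up to time $s$ that are bounded by $1$, and let $N\to\infty$. This proves ii.\ with $c_n=C\max_{j\le n}\bar w_j^+$.
\end{proof}

\subsection{Uniqueness proof: The forward equation}\label{sec:uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}.ii]
Let $u$ be an energy solution, $s\ge0$, and let $Z$ be bounded and $\cF_s$-measurable. For $t\ge s$ consider the signed measure $m_t=\E[Z\mathbf 1_{u_t\in\cdot}]$. The process $u_{t+\cdot}$ is again an energy solution, so the law of $u_t$ is admissible. By Lemma~\ref{lem:abs}.i, the finite-dimensional marginals of $m_t$ have exponential moments, and $m_t$ is determined by its values on $\cC$.

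Define $\langle r_t,F\rangle=\E[Z\int_s^tF(u_\tau)\dd\tau]$. By moderate growth there is a regular weight $w$, the inverse of a moderate one, such that $r\in L^\infty(s,T;\cH^1_{w^+})$. The martingale problem reads
\begin{equation}\label{eq:forward}
m_t(F)=m_s(F)+\langle r_t,\cL F\rangle,\qquad F\in\cC .
\end{equation}
Let $(u',Z')$ be a second such pair with $m_s'=m_s$, and choose $w$ to work for both. Then $q=r-r'$ satisfies $q_s=0$ and $\partial_tq=\hat\cL q\in L^\infty(s,T;\cH_w^{-1})$. The Lions--Magenes identity in the triple $\cH^1_w\subset\cH_w^0\subset\cH_w^{-1}$ and \eqref{eq:coercive} give
\[
\frac{\mathrm d}{\mathrm dt}\|q_t\|_{0,w}^2=2\langle\hat\cL q_t,w(\cN)^2q_t\rangle\le2C\|q_t\|_{0,w}^2 .
\]
Hence $q=0$, and $m_t=m_t'$ for all $t\ge s$ by \eqref{eq:forward}.

Taking $Z=\prod_{i\le j}\phi_i(u_{t_i})$ with bounded $\phi_i$ and $s=t_j$, we obtain by induction on $j$ that the initial law determines all finite-dimensional distributions. Taking $u'=u$ and $Z'=\E[Z|u_s]$ gives the Markov property. All limit points of $(u^N)$ are energy solutions, so the whole sequence converges.
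\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.iii]
We use the It\^o trick of \cite{GJ13}. By Lemmas~\ref{lem:galerkin} and~\ref{lem:finite}, the Galerkin semigroups for $B$ and $-B$ are adjoint with respect to $\mu$. So for $\nu=\mu$ the process $u^N$ is stationary, and its time reversal is the Galerkin diffusion for $-B$. Let $G\in\cC^N$. Adding It\^o's formula for the two directions of time shows that $2\int_0^t(\cA G)^N(u_s^N)\dd s$ is the sum of a forward and a backward martingale increment. Both martingales have variance $2T\|\cA^{1/2}G\|^2$ at time $T$. Given $F\in\cC^N$, choose $G\in\cC^N$ with $T^{-1}G+(\cA G)^N=F$. Doob's inequality gives
\begin{equation}\label{eq:ito}
\E\sup_{t\le T}\Big|\int_0^tF(u^N_s)\dd s\Big|^2\lesssim\|G\|^2+T\|\cA^{1/2}G\|^2=T\langle F,G\rangle\le T\langle F,(T^{-1}+\cA)^{-1}F\rangle .
\end{equation}
Stationarity and \eqref{eq:ito} pass to $\P_\mu$. If $\ker A=\{0\}$, then $\ker\cA$ consists of the constants. For centred $F$ the right hand side is then $o(T^2)$ by the spectral theorem, which proves ergodicity. In general it is at most $(T+T^2)\|F\|_{-1}^2$. Under $g(u_0)\P_\mu$, the Cauchy--Schwarz inequality therefore gives
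\[
\E|F(u_t)|\le\|g\|\|F\|,\qquad\E\sup_{t\le T}\Big|\int_0^tF(u_s)\dd s\Big|\lesssim(T^{1/2}+T)\|g\|\|F\|_{-1}.
\]
These are the two estimates of \cite{GPP24}. They show that $g(u_0)\P_\mu$ is an energy solution, so it equals $\P_{g\mu}$.
\end{proof}

\begin{remark}[Comparison with \cite{GPP24}]\label{rem:compare}
Choose $(e_k)$ in the space $S$ of test functions used there. An energy solution in the sense of \cite{GPP24} satisfies conditions i.\ and ii.\ of Definition~\ref{def:energy} with constants independent of $n$. It satisfies iii.\ by the It\^o formula in \cite[Section~3.3]{GPP24}.

Conversely, under $\P_{g\mu}$ the equation and the energy estimate give $\E\sup_{t\le T}|u_t(f)|\lesssim\|f\|_V$, so $u$ and its equation extend to all $f\in V$. The only further requirement in \cite{GPP24} is that the mollified drifts converge in $p$-variation for some $p<2$. For $\sigma\in(0,1)$ and $|t-s|\le1$, \eqref{eq:ito} implies $\E_\mu|I(F)_t-I(F)_s|^2\lesssim|t-s|^{2-\sigma}\|F\|_{-\sigma}^2$. By the Besov--variation embedding \cite[Corollary~A.3]{FV10}, the requirement holds if the mollified nonlinearities converge in $\cH^{-\sigma}$. In \cite{GPP24} they have $\cH^{-1}$ error $O(\varepsilon_N)$ and $L^2$ norm $O(\varepsilon_N^{-\alpha})$. Interpolation and telescoping then give this convergence for $\sigma>\alpha/(1+\alpha)$. Here we take $\varepsilon_{N+1}\simeq\varepsilon_N$, as is implicit in the corresponding argument of that paper.
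\end{remark}

\begin{remark}[Localization]\label{rem:local}
Extend $\nu\mapsto\P_\nu$ to finite admissible measures by scaling. A change of measure with a bounded $\cF_0$-measurable density preserves Definition~\ref{def:energy}. Hence any $\nu'\le\nu$ is admissible along with $\nu$, and $\P_{\nu'}=\frac{\mathrm d\nu'}{\mathrm d\nu}(u_0)\P_\nu$. Now let a probability measure $\nu$ be an increasing limit of admissible measures $\nu_j$, with $\nu_0=0$. Then $\sum_j\P_{\nu_{j+1}-\nu_j}$ is a local energy solution, if the label $j$ is included in $\cF_0$. Any local energy solution from $\nu$ has the law $\lim_j\P_{\nu_j'}$ for some admissible $\nu_j'\uparrow\nu$. Since also $\nu_j\wedge\nu_j'\uparrow\nu$, this law is unique. In particular, all $\nu\ll\mu$ are covered.
\end{remark}

\subsection{Deterministic initial conditions}\label{sec:points}

By Lemma~\ref{lem:shift}, the measure $\P(\eta+h\in\cdot\,,h\in K)$ is admissible for compact $K$ in the homogeneous case, and for finite-dimensional compact $K$ in general. The law of $h$ is tight in $H$, so Theorem~\ref{thm:shift}.i follows from Theorem~\ref{thm:main} and Remark~\ref{rem:local}.

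From now on we are in the homogeneous case, and we fix the regular weight
\[
\omega_n=e^{R\sqrt n},\qquad R=1/(2b).
\]
For $\Psi\in\cH^0_\omega$, the conditional expectation $\Psi^N$ has the smooth version $\Psi^N(x)=\langle\nu_{x,N},\Psi\rangle$, which is given by its Hermite series.

\begin{lemma}[Analyticity along $H$]\label{lem:analytic}
Let $\Psi\in\cH_\omega^0$, possibly with values in a separable Hilbert space. There is an $H$-invariant set of full measure such that, for $x$ in this set, $\Psi^N(x+h)$ converges locally uniformly in $h\in H$ to a real analytic function of $h$.
\end{lemma}

\begin{proof}
Let $r=R/2$ and write $|\cdot|$ for Hilbert--Schmidt norms. We have
\[
\|D^j\Psi\|_{L^2(\mu)}\le\|\cN^{j/2}\Psi\|\le j!\,R^{-j}\|\Psi\|_{0,\omega}.
\]
We apply this to the tails of the Hermite series of $\Psi^N$ and pass to the limit in Taylor's formula for the partial sums. For almost all $x$ this gives
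\[
\Psi^N(x+h)=\sum_j\frac1{j!}\langle D^j\Psi^N(x),h^{\otimes j}\rangle,\qquad\|h\|_H\le r .
\]
Moreover $D^j\Psi^N=\Pi_N^{\otimes j}(D^j\Psi)^N$, where $\Pi_N$ is the projection onto the first $N$ coordinates. By martingale convergence, $D^j\Psi^N\to D^j\Psi$ almost surely. By Doob's inequality, $\sum_j\frac{r^j}{j!}\sup_N|D^j\Psi^N|$ is in $L^2(\mu)$. So there is a set $E$ of full measure such that for $x\in E$ the functions $\Psi^N(x+\cdot)$ converge uniformly on the ball of radius $r$, and the limit is a convergent power series.

The claim now holds for every $x$ such that $\{h\in H:x+h\in E\}$ is dense in $H$. These $x$ form an $H$-invariant set. For a dense sequence $(h_i)$ it contains $\bigcap_i(E-h_i)$, which has full measure by the Cameron--Martin theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}.ii]
We use two countable families of path functionals:
\[
\text{(a)}\quad\exp\Big(i\sum_{l\le L}u_{t_l}(f_l)\Big),\qquad\qquad
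\text{(b)}\quad\sum_{j\ge0}2^{jk}\,\Theta_{T,k}\Big(\int_0^\cdot(G_{j+1}^F-G_j^F)(u_s)\dd s\Big).
\]
In (a), the $t_l$ are rational and the $f_l$ are finite rational combinations of the basis vectors. In (b), $F$ is a monomial, $T\in\N$, and $k\ge4$ is even.

Let $Y$ be one of these functionals. The functions $x\mapsto\E_x[Y(u^N)]$ are bounded in $\cH^0_\omega$ as $N\to\infty$, where in (b) we replace $G_j^F$ by $(G_j^F)^N$. For (a) this follows from the Markov property, the first part of Proposition~\ref{prop:uniform} and Lemma~\ref{lem:product}.ii. For (b) it follows from the third part of that proposition. Let $\Psi_Y$ be a weak limit point. The Galerkin approximations converge, and the functionals (b) are lower semicontinuous. So for every admissible $\nu\in\cH^0_{1/\omega}$,
\begin{equation}\label{eq:pair}
\E_\nu Y=\langle\nu,\Psi_Y\rangle\ \text{ in case (a)},\qquad\E_\nu Y\le\langle\nu,\Psi_Y\rangle\ \text{ in case (b)}.
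\end{equation}
Let $\X_0$ be the intersection of the sets that Lemma~\ref{lem:analytic} assigns to the $\Psi_Y$.

\emph{Definition and continuity of $\P_x$.} Let $x\in\X_0$ and apply \eqref{eq:pair} to $\nu=\nu_{x+h,N}$. The right hand side is $\Psi_Y^N(x+h)$, which is bounded uniformly in $N$ and locally uniformly in $h$. Case (b) and \eqref{eq:holder} give, with the same uniformity,
\begin{equation}\label{eq:drift}
\E_{\nu_{x+h,N}}\Big\|I(\cL F)-\int_0^\cdot G_j^F(u_s)\dd s\Big\|_{C^{1/12}[0,T]}^k\le C\,2^{-jk},\qquad j\ge0 .
\end{equation}
Take $F=x_l$ and $j=0$, and recall that the martingale part of each coordinate is a Brownian motion. We see that the laws $\P_{\nu_{x+h,N}}$ are tight with bounded moments, again uniformly. By case (a), their finite-dimensional characteristic functions converge at rational arguments, and the limits are continuous in $h$. Therefore
\[
\P_x:=\lim_{N\to\infty}\P_{\nu_{x,N}}
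\]
exists for all $x\in\X_0$, and $h\mapsto\P_{x+h}$ is weakly continuous.

\emph{The equation.} Since $\nu_{x,N}\to\delta_x$, we have $u_0=x$ under $\P_x$. By lower semicontinuity the functionals (b) are $\P_x$-integrable, so the integrals in Definition~\ref{def:point} converge. Let $Z$ be a bounded continuous functional of the path up to time $s$. By \eqref{eq:drift},
\[
\Big|\E_{\nu_{x,N}}\Big[Z\Big(F(u_t)-F(u_s)-\int_s^tG_j^F(u_r)\dd r\Big)\Big]\Big|\le C\,2^{-j}.
\]
Letting $N\to\infty$ and then $j\to\infty$ gives the martingale property under $\P_x$.

\emph{Superposition.} Let $\nu=\P(\eta+h\in\cdot\,,h\in K)$ with $K$ compact. By Lemma~\ref{lem:shift} we have $\nu\in\cH^0_{1/\omega}$, and the Hermite series of $\Psi_Y^N$ converges in $L^1(\nu)$. Also $\eta+h\in\X_0$ almost surely, by invariance. For $Y$ as in (a), \eqref{eq:pair} and bounded convergence give
\[
\E_\nu Y=\lim_N\langle\nu,\Psi_Y^N\rangle=\lim_N\int\E_{\nu_{x,N}}[Y]\,\nu(\mathrm dx)=\E\big[\mathbf 1_{h\in K}\,\E_{\eta+h}[Y]\big].
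\]
Letting $K$ increase, we obtain that the law in i.\ is $\E[\P_{\eta+h}]$.

\emph{Uniqueness.} Any family with these properties is a conditional law of $\P_\mu$ given $u_0$. So two families agree at $x+h_i$ for almost every $x$ and a dense sequence $(h_i)$. By continuity they agree on $x+H$.
\end{proof}

\subsection{Regularization}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
i. The assumption implies $\cA\ge\kappa\cN$. Let $w$ be regular and $t>0$. The proof of Lemma~\ref{lem:coercive} applies with the same constants to all weights $w^{s/t}$, $0\le s\le t$. Moreover $|\log w_n|\lesssim\sqrt{1+n}$, so that $t^{-1}|\log w_n|\le c\kappa n+C_t$. For $v(s)=P_s^N\Psi$ we obtain
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|v\|_{0,w^{s/t}}^2\le\sum_n\Big(\frac{\log w_n}t-c\kappa n+C\Big)w_n^{2s/t}\|v_n\|^2\le(C+C_t)\|v\|_{0,w^{s/t}}^2 .
\]
Hence, uniformly in $N$,
\begin{equation}\label{eq:smooth}
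\|P_t^N\Psi\|_{0,w}\le C_{t,w}\|\Psi\| .
\end{equation}
Proposition~\ref{prop:uniform} then gives
\[
\|P_{2t}^N\Psi\|_{1,w}\lesssim\frac1t\int_0^t\|P_s^NP_t^N\Psi\|_{1,w^{++}}\dd s\le C_t\|P_t^N\Psi\|_{0,w^{++}}\le C_t'\|\Psi\| .
\]
By \eqref{eq:nu} and the convergence of the Galerkin approximations, $|\E_\nu F(u_{2t})|\le C_t'\|F\|$ for all $F\in\cC$. By Lemma~\ref{lem:abs}.i the finite-dimensional marginals have densities that form an $L^2$-bounded martingale, so $p_{2t}\in L^2(\mu)$ exists. For centred $F\in\cC^N$, the identity $\langle\cL^NG,G\rangle=-\|\cA^{1/2}G\|^2$ implies $\|P_s^NF\|\le e^{-\kappa s}\|F\|$. Since $\langle p_{t+s},F\rangle=\lim_N\langle p_t-1,P_s^NF\rangle$, the exponential decay follows.

ii. We first bound $P_t^N$ in Hilbert--Schmidt norm, by the volume contraction argument from the theory of attractors \cite[Chapter~V]{Tem97}. Let $\lambda_k$ be the eigenvalues of $A$. The eigenvalues $\alpha_1\le\alpha_2\le\dots$ of $\cA$ satisfy
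\[
\sum_je^{-t\alpha_j}=\prod_k(1-e^{-t\lambda_k})^{-1}<\infty .
\]
Take $k$ elements of $\cS^N$, and let $\Delta(t)$ be the Gram determinant of their images under $P_t^N$. While $\Delta>0$, let $(\phi_i)$ be an orthonormal basis of the span of these images. Then
\[
\Delta'=2\Delta\sum_{i\le k}\langle\cL^N\phi_i,\phi_i\rangle\le-2\Delta\,(\alpha_1+\dots+\alpha_k).
\]
By the max-min principle, the $k$-th singular value of $P_t^N$ is at most $\exp(-\frac tk\sum_{j\le k}\alpha_j)\le\exp(-\frac t2\alpha_{\lceil k/2\rceil})$. This sequence is square summable. By \eqref{eq:smooth} and the semigroup property, $\omega(\cN)P_t^N$ is Hilbert--Schmidt, uniformly in $N$.

Let $(\Phi_i)$ be the Hermite basis of $L^2(\mu)$. We have shown that the $L^2(\mu)$-valued functions $x\mapsto\sum_{\Phi_i\in\cC^N}P_t^N\Phi_i(x)\,\Phi_i$ are bounded in $\cH^0_\omega$. Let $\Psi_t$ be a weak limit point. As in \eqref{eq:pair}, the Hermite coefficients of $\Psi_t^M(x)$ are $\E_{\nu_{x,M}}[\Phi_i(u_t)]$. So $\Psi_t^M(x)$ is the density of $u_t$ under $\P_{\nu_{x,M}}$, and $u_{t+\cdot}$ has the law $\Psi_t^M(x)(u_0)\P_\mu$.

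We intersect $\X_0$ with the sets from Lemma~\ref{lem:analytic} for $\Psi_t$, with $t>0$ rational. Then $p_t(x,\cdot)=\lim_M\Psi_t^M(x)$ exists in $L^2(\mu)$, and the claim for rational $t$ follows by letting $M\to\infty$. It extends to all $t>0$, because the evolution of densities is a bounded linear map on $L^2(\mu)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Burgers equations on $(0,1)$]
Assumptions~\ref{ass:A} and~\ref{ass:B} are verified in \cite[Section~4]{GPP24} for Burgers nonlinearities on $(0,1)$ with four choices of $A$:
\begin{itemize}
\item the Dirichlet Laplacian, also for multi-component equations;
\item $-\partial_x(a\partial_x)$ with Dirichlet conditions, where $a$ is measurable and bounded above and below;
\item the Neumann operator $(1-\Delta)^\theta$ with $\theta\in(1,2]$;
\item the regional fractional Laplacian of order $\gamma\in[3/2,2)$ with Dirichlet conditions.
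\end{itemize}
In each case $\ker A=\{0\}$, and $V$ embeds into $H^s(0,1)$ for some $s>0$. Hence $\lambda_k\gtrsim k^{2s}$ by the min-max principle, and all three theorems apply. For almost every white noise $\eta$, the equation can thus be started from $\eta+h$ simultaneously for all $h\in L^2(0,1)$. The law at each positive time has an $L^2$ density that depends analytically on $h$. This includes the critical case $\gamma=3/2$ with any coupling constant.
\end{example}

\begin{example}[Unbounded domains]
For the Dirichlet Burgers equation on $(0,\infty)$, the results of \cite{GPP24} give uniqueness but not existence. Theorem~\ref{thm:main} gives both, for all initial laws that satisfy \eqref{eq:adm} with polynomial constants.

On $\R$, consider the critical equation with $A=(-\Delta)^{3/4}$ and $B\varphi=\lambda\partial_x[\varphi(x,x)]$. Since $\int(|p|^{3/2}+|k-p|^{3/2})^{-1}\dd p=C|k|^{-1/2}$, the Cauchy--Schwarz inequality in Fourier variables gives $\|x\mapsto\varphi(x,x)\|_{\dot H^{1/4}}\lesssim\|\varphi\|_{\dot V\otimes H}$. So \eqref{eq:B} holds with $b'=0$. Theorem~\ref{thm:shift} applies for all $\lambda$, although there is no spectral gap.
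\end{example}

\begin{example}[Shifts of negative regularity]\label{ex:rough}
Let $h\in\X$ be deterministic, and suppose that there is a local energy solution from $\eta+h$. We claim that $h$ belongs to the dual of $\operatorname{dom}(A^\sigma)$ for every $\sigma>0$.

The law of $\eta+h$ dominates an admissible measure $\nu'\ne0$. Let $f\in\operatorname{span}(e_k)$ with $\|f\|_H=1$, and let $F$ be the $n$-th Hermite polynomial of $x(f)$. By Lemma~\ref{lem:abs}, $\int|F|\dd\nu'\le C_n\|f\|_V$. Half of the mass of $\nu'$ lies in $\{|x(f)-h(f)|\le K\}$, with $K$ independent of $f$. Hence $|h(f)|^n\le C_n'\|f\|_V$. For general $f$ this reads
\[
|h(f)|\le C_n''\|f\|_V^{1/n}\|f\|_H^{1-1/n},
\]
which extends to $f\in V$. A dyadic spectral decomposition of $f$ gives the claim for $\sigma>1/(2n)$.
\end{example}

\begin{example}[An equation that cannot be started from $H$]\label{ex:zero}
Let $H=\ell^2$, $Ae_l=le_l$, and
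\[
B(x,x)=\sum_{l\ge2}\gamma_l\,(x_l^2e_1-x_1x_le_l),\qquad\gamma_l=\frac1{\log l}.
\]
Since $\sum\gamma_l^2/l<\infty$, the assumptions of all three theorems hold. The equation is
\[
\mathrm du_1=\Big(-u_1+\sum_{l\ge2}\gamma_l(u_l^2-1)\Big)\mathrm dt+\sqrt2\dd W_1,\qquad\mathrm du_l=-(l+\gamma_lu_1)u_l\dd t+\sqrt{2l}\dd W_l,\quad l\ge2,
\]
with independent Brownian motions. Let $u(0)\in H$ be deterministic, let $u_1$ be any continuous adapted process, and let the $u_l$ with $l\ge2$ solve their equations. We claim that
\begin{equation}\label{eq:diverge}
\int_0^1\sum_{l=2}^N\gamma_l(u_l^2-1)\dd t\to-\infty\qquad\text{in probability as }N\to\infty .
\end{equation}
By stopping $u_1$ we may assume that it is bounded. Then $\sup_{l,\,t\le1}\E u_l(t)^2<\infty$, and It\^o's formula gives
\[
\gamma_l\int_0^1(u_l^2-1)\dd t=-\frac{\gamma_l}{2l}u_l(1)^2+\frac{\gamma_l}{2l}u_l(0)^2-\frac{\gamma_l^2}l\int_0^1u_1u_l^2\dd t+\gamma_l\sqrt{\frac2l}\int_0^1u_l\dd W_l .
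\]
The sums over $l$ of the last three terms are bounded in $L^1$. By variation of constants, $u_l(1)=\zeta_l+O(1/l)$ in $L^2$, where the $\zeta_l$ are independent Gaussians with variance $1-e^{-2l}$. Since $\sum\gamma_l/l=\infty$, the sum of the first terms diverges almost surely. This proves \eqref{eq:diverge}.

So there is no continuous solution from any point of $H$ whose drift is a limit of the partial sums. In Definition~\ref{def:point}, choose $G_j^{x_1}$ along these partial sums, and $G_j^F=\cL F$ for $j\ge1$ and monomials without $x_1$. Then $\X_0\cap H=\emptyset$.
\end{example}

\appendix
\section{An auxiliary computation}

\begin{lemma}\label{lem:gap}
If the spectrum of $A$ does not meet $(0,\kappa)$ for some $\kappa>0$, then \eqref{eq:B} holds with $b'$ replaced by $0$ and $b$ replaced by $b+b'\sqrt{2/\kappa}$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $\langle B\varphi,y\rangle=0$ for $y\in\ker A$. So \eqref{eq:cyclic} gives $B(y,y')=0$ for $y,y'\in\ker A$. Let $\Pi$ be the projection onto $\ker A$, and let $\varphi'=\varphi-\Pi^{\otimes2}\varphi$. Then $B\varphi=B\varphi'$ and $\|\varphi'\|_{\dot V\otimes H}=\|\varphi\|_{\dot V\otimes H}$. On the orthogonal complement of $\ker A\otimes\ker A$ we have $A_1+A_2\ge\kappa$. By symmetry of $\varphi'$ this gives $\kappa\|\varphi'\|_{H\otimes H}^2\le2\|\varphi'\|_{\dot V\otimes H}^2$. Now apply \eqref{eq:B} to $\varphi'$.
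\end{proof}

\end{document}
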